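\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\renewcommand{\rhd}{\mathop{\rm rhd}\nolimits}
\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\Cone}{\mathop{\rm Cone}\nolimits}
\newcommand{\inte}{\mathop{\rm int}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\m}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
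\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title[Connectivity via arbitrary pencils]{Connectivity via arbitrary pencils and linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a homotopy Lefschetz theorem for pencils and linear systems with arbitrary singularities on singular non compact spaces. In an optimal range, it gives a necessary and sufficient condition on the base locus for the connectivity of the pair formed by the space and a general member.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about slicing a space by a pencil of hypersurfaces when nothing is assumed about the singularities of the pencil. Members may be non reduced or have fixed components, and the axis may be in any position.

Let $X=Y\m V$, where $Y$ is a compact complex space and $V$ a closed analytic subset. Two sections $f,g$ of a holomorphic line bundle $L\to Y$ define a pencil with axis $A=\{f=g=0\}$. We write $X_\alpha$ for the trace on $X$ of a general member, and $\rhd$ for the rectified homotopical depth \cite{HL}. Tib\u ar \cite[Theorem 1.1]{Ti1} proved that $(X,X_\alpha)$ is $(n-1)$-connected under three assumptions: $\rhd X\ge n\ge2$; the pencil has isolated singularities, also along the axis; and either $(X_\alpha,A\cap X)$ is $(n-2)$-connected or $V$ contains a member.

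We replace the second assumption by a number. The singular locus $\Sigma$ of the pencil lies in finitely many members (see \S\ref{s:sing}). For an irreducible component $C$ of $\Sigma$, put $\delta(C)=\dim C$ if $L$ is not ample, and
\[ \delta(C)=\min\{\dim C,\ 1+\dim (C\cap A\cap V)\}\quad\text{if $L$ is ample}, \]
where $\dim\emptyset=-1$. The \emph{defect} $s$ of the pencil is the largest $\delta(C)$, or $0$ if $\Sigma=\emptyset$. Thus $s=0$ for isolated singularities. For ample $L$ one has $s=0$ as soon as the singularities are isolated at the points of $A\cap V$, however large they are elsewhere.

Let $\tilde X$ be the universal covering of $X$, taken componentwise. Let $\tilde X_\alpha$ and $\tilde A$ be the inverse images in $\tilde X$ of $X_\alpha$ and $A\cap X$. Homology has integer coefficients. Our main result is:

\begin{theorem}\label{th:main}
Consider any pencil on $X=Y\m V$, of defect $s$, and assume that $\rhd(X\m A)\ge n$.
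\begin{enumerate}
\item[(a)] For every $k\le n-1-s$ the following are equivalent:
\begin{enumerate}
\item[(i)] the pair $(X,X_\alpha)$ is $k$-connected;
\item[(ii)] $H_i(\tilde X,\tilde A)=0$ for $i\le k-2$;
\item[(iii)] $H_i(\tilde X_\alpha,\tilde A)=0$ for $i\le k-2$.
\end{enumerate}
In particular they hold if $(X_\alpha,A\cap X)$ is $(k-2)$-connected.
\item[(b)] If $V\supset\{g=0\}$, then $(X,X_\alpha)$ is $(n-1-s)$-connected, and the member $\{g=0\}$ may be ignored in computing $s$.
\end{enumerate}
\end{theorem}

The case $s=0$, $k=n-1$ already strengthens \cite[Theorem 1.1]{Ti1}. No depth is required along the axis, the $(n-2)$-connectivity of $(X_\alpha,A\cap X)$ drops to homological $(n-3)$-connectivity, and this weaker condition is also necessary. The range $k\le n-1-s$ is optimal for every $s$, and the summand $1$ in $\delta(C)$ cannot be removed (\S\ref{s:appl}).

\begin{example}\label{e:main}
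Let $X=Y=\bP^m\times\bP^{n-m}$, $m\ge2$, with a pencil of hyperplanes of the first factor. There are no singularities. The pair $(X_\alpha,A)$ is exactly $(2m-3)$-connected and $(X,X_\alpha)$ is exactly $(2m-1)$-connected. For $n=2m$ the Lefschetz conclusion follows from Theorem \ref{th:main}, although the hypothesis of \cite{Ti1} fails. For $n>2m$ the conclusion is false.

At the other extreme, let $L$ be ample, $V=\emptyset$, $f$ arbitrary and $g\equiv0$. Then $s=0$ and $X_\alpha=A$, so (iii) is trivially true. This gives the Lefschetz theorem for an arbitrary ample divisor $A$ with $\rhd(Y\m A)\ge n$.
\end{example}

The proof applies to linear systems of any dimension $r$, whose defect is given in Definition \ref{d:defect}. The condition on the base locus weakens as $r$ grows.

\begin{theorem}\label{th:lin}
Let $f_0,\dots,f_r$, $r\ge1$, be any sections of $L$, with common zero set $A$, defect $s$ and general member $X_\alpha$. Assume that $\rhd(X\m A)\ge n$. Then Theorem \ref{th:main}(a) holds with $k-2r$ in place of $k-2$.
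\end{theorem}

In particular, if $2r\ge n-s$, then $(X,X_\alpha)$ is $(n-1-s)$-connected with no condition on the base locus. The obstruction in (ii) is itself the first relative homotopy group:

\begin{corollary}\label{c:main}
In Theorem \ref{th:lin}, let $X$ be connected and let $(X,X_\alpha)$ be $k$-connected, where $1\le k\le n-2-s$. Then
\[ \pi_{k+1}(X,X_\alpha)\simeq H_{k+1-2r}(\tilde X,\tilde A). \]
\end{corollary}

Tib\u ar later described the vanishing cycles of nongeneric pencils in homology \cite{Ti2} and in homotopy \cite{Ti3}. These papers replace $\rhd$ by other conditions at the critical points and fibres, which we do not consider. They keep isolated singularities, and \cite{Ti3} obtains $k$-connectivity from the $(k-1)$-connectivity of $(X_\alpha,A\cap X)$. The recent theorems of Hamm \cite{Ham} also concern isolated critical points, and Moishezon \cite{Mo} studied the homology of linear systems with isolated singularities. For Lefschetz pencils on projective manifolds, the shift by $2$ is part of the classical homology computation \cite{La}.

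Losing the dimension of the singular locus is familiar for Milnor fibres \cite{KM}. For polynomials on $\bC^n$, which fall under case (b), bounds of this kind are due to Dimca and P\u aunescu \cite{DP} and to Libgober and Tib\u ar \cite{LT}; see Maxim and Messina \cite{MM} for recent cohomological results. Proposition \ref{p:fibre} below is a higher analogue of Nori's lemma on fundamental groups of fibre spaces \cite[Lemma 1.5]{No}.

We compare $X_\alpha$ with the homotopy fibre of the family of all members. The local estimates come from stratified Morse theory, with Levi form bounds as in \cite{GM} and \cite{HL}. We use Demailly's convex functions near the singular locus and, when $L$ is ample, a function with a logarithmic pole along part of the axis.

\section{Singularities and Morse theory along the axis}\label{s:sing}

A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and onto on $\pi_k$, for all base points. This is no condition if $k<0$. A pair is $k$-connected if its inclusion map is.

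We treat linear systems from the start. Put $P=\bP^r$ and
\[ \bY=\{(y,[a])\in Y\times P\mid a_0f_0(y)+\dots+a_rf_r(y)=0\}. \]
Let $p:\bY\to P$ be the projection, $\bV=\bY\cap(V\times P)$, $\bX=\bY\m\bV$ and $\bA=A\times P$. For $M\subset P$, a subscript $M$ denotes the part lying over $M$.

\begin{definition}
We fix a complex analytic Whitney stratification $\cS$ of $\bY$ in which $\bV$ is a union of strata and which, on $\bY\m\bA$, is pulled back from $Y\m A$. The \emph{singular locus} $\Sigma=\Sing_\cS p$ is the set of points at which the restriction of $p$ to the stratum is not a submersion.
\end{definition}

For a pencil one may take the canonical stratification of \cite{Ti1}. The sets $\Sigma$ and $p(\Sigma)\ne P$ are closed analytic. By Thom's isotopy lemma, $\bX$ is a locally trivial fibration over $P\m p(\Sigma)$. The points $\alpha$ of this set are called \emph{general}, and $X_\alpha=\bX_\alpha$.

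\begin{definition}\label{d:defect}
For an irreducible component $C$ of $\Sigma$, let $\delta(C)=\dim C$ if $L$ is not ample, and $\delta(C)=\min\{\dim C,1+\dim(C\cap\bA\cap\bV)\}$ if $L$ is ample. For $U\subset P$ open, let $s(U)$ be the least integer $s\ge0$ such that $\delta(C)\le s+r-1$ for every $C$ meeting $\bY_U$. The \emph{defect} is $s(P)$.
\end{definition}

We use the following form of the depth condition \cite[Theorem 1.4]{HL}. One has $\rhd Z\ge N$ if and only if, for one or every Whitney stratification of $Z$, the pair $(\Cone K,K)$ is $(N-1-d)$-connected whenever $K$ is the link of a stratum of dimension $d$.

Since $Y$ embeds real analytically in a Euclidean space \cite{ABT}, we can apply stratified Morse theory \cite[Part I, Chapters 2, 3, 10]{GM}. Morse functions are dense. Crossing a critical point attaches its \emph{local Morse data} $(J,J_-)$ to the sublevel set. This pair is the product of $(D^\lambda,\partial D^\lambda)$, where $\lambda$ is the index on the stratum, with the \emph{normal Morse data}. These identifications respect the strata, and on a complex space the normal data does not depend on the function.

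\begin{definition}
A smooth real function on a complex space is \emph{$q$-concave} at $z$ if, in a local embedding, it has an extension whose Levi form at $z$ is negative definite on a complex subspace of codimension $\le q$.
\end{definition}

This condition is open in $z$. It survives $C^2$-small perturbations and the addition of the real part of a holomorphic function. At a critical point on a stratum of dimension $d$, it forces the index to be $\ge d-q$.

In the next lemma $Z$ is a Whitney stratified complex space, $Z^\circ$ is the complement of a closed analytic union of strata, and $M^\circ=M\cap Z^\circ$. Let $G$ be a union of strata which is locally the zero set of one holomorphic function. We call $(M,M_-)$ \emph{$k$-connected modulo $G$} if $(M^\circ,M_-^\circ\cup(M^\circ\cap G))$ is $k$-connected. For pairs triangulable compatibly with the strata, this property is transitive and is preserved by attaching.

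\begin{lemma}\label{l:modG}
Assume that $\rhd(Z^\circ\m G)\ge N$. If a Morse function is $q$-concave at a critical point $z$, then its local Morse data is $(N-1-q)$-connected modulo $G$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the stratum of $z$. It suffices to show that the normal data $(R,R_-)$ is $(N-1-d)$-connected modulo $G$. We prove this by induction on $\dim Z$. If $d>0$, a normal slice has smaller dimension and satisfies the hypothesis with $N-d$, so induction applies to it. We may therefore assume that $d=0$ and that the result is known at all other points near $z$.

In local coordinates $x$ centred at $z$ we have
\[ R=Z\cap\{|x|\le\rho,\ |\re l|\le\eta\},\qquad R_-=R\cap\{\re l=-\eta\}, \]
with $l$ a general linear form and $\eta\ll\rho\ll1$. The function $\re l$ has no critical point on $R\m\{z\}$ or on the wall $|x|=\rho$. We may delete the face $\re l=\eta$ from $R$. Choose $\beta:[-\eta,\eta)\to\mathbb R$ tending to $+\infty$, with $\beta'\ge1$ and $\beta(v)=v$ for $v\le\eta/2$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $z$. Then
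\[ \beta(\re l)-\e\chi\cdot(\log|x|^2+|x|^2) \]
is an exhaustion of $R\m\{z\}$ starting from $R_-$. For small $\e>0$ its critical points lie where $\chi\equiv1$, and there it is $0$-concave. Perturbing it to a Morse function on each sublevel set shows that $(R\m\{z\},R_-)$ is $(N-1)$-connected modulo $G$.

If $z\notin Z^\circ$ we are done. Otherwise, putting $z$ back attaches the cone over its link $K$. If $z\notin G$, the depth hypothesis finishes the proof. If $z\in G$, we need $(\Cone K,K\cup\Cone(K\cap G))$ to be $(N-1)$-connected. This follows if $(K,K\cap G)$ is $(N-2)$-connected, which is the local Lefschetz theorem of \cite{HL}. We recall its proof.

Let $G=\{g=0\}$. By curve selection, at a critical point of $\log|g|^2$ on $K\m G$, lying on a stratum $S$ of $Z$, one has $d\log|g|^2=\lambda\,d|x|^2$ on $S$ with $\lambda>0$. The function $\log|g|^2-\lambda|x|^2$ is $0$-concave, so the index on $K\cap S$ is $\ge\dim S-1$. By Whitney's condition (a), the positivity of $\lambda$ and this bound persist under small perturbations. The normal data along $S$ is $(N-1-\dim S)$-connected. Hence $K$ is built from a regular neighbourhood of $K\cap G$ by attaching $(N-2)$-connected pairs.
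\end{proof}

Now let $\Lambda$ be an open subset of a $j$-dimensional affine subspace of an affine chart of $P$, with $j\ge1$ and affine coordinates $(t',t)\in\bC^{j-1}\times\bC$. For suitable linear combinations $f,f'_i,g$ of the given sections,
\begin{equation}\label{eq:Z}
Z:=\bY_\Lambda=\{f+\textstyle\sum t'_if'_i+tg=0\}\subset Y\times\Lambda .
\end{equation}
Put $Z^\circ=\bX_\Lambda$ and $G=Z\cap\{g=0\}$. Both $G$ and $G^\circ$ are unions of \emph{$t$-lines}, obtained by varying $t$ alone. This product structure lets us forget $G$; compare \cite[Example 6.2.20]{Di} for the same idea in cohomology.

Give $Z$ any Whitney stratification in which $Z^\circ$ is a union of strata. Let $\Omega\subset Z$ be open, or compact and bounded by walls which, together with their intersections, are transversal to the strata.

\begin{proposition}\label{p:morse}
Assume that $\rhd(X\m A)\ge n$. Let $\psi$ be a function on $\Omega$ which is smooth and proper over $[a,a']$, where $a,a'$ are regular values. Suppose that its restrictions to the walls and their intersections have no critical value in $[a,a']$. Suppose also that, at each critical point $z\in\psi^{-1}[a,a']$, the function $\psi$ is $q$-concave and, if $z\in G$, has nonzero differential along the $t$-line. Then
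\[ (\Omega^\circ\cap\{\psi\le a'\},\ \Omega^\circ\cap\{\psi\le a\}) \]
is $(n+j-2-q)$-connected.
\end{proposition}

\begin{proof}
Solving \eqref{eq:Z} for $t$ identifies $Z^\circ\m G$ with an open subset of $(X\m A)\times\bC^{j-1}$. So its depth is at least $N=n+j-1$.

Choose a Whitney refinement in which $G$ is a union of strata. Perturb $\psi$ near its critical set so that it is Morse there for both stratifications. The hypotheses are preserved. We run Morse theory with the original stratification, and estimate each local Morse data $(J,J_-)$ with the finer one. By Lemma \ref{l:modG} this pair is $(N-1-q)$-connected modulo $G$.

If the critical point lies on $G$, it is a regular point of $\psi|_G$ for a Whitney stratification of $(G,G^\circ)$ by unions of $t$-lines. Then $J_-^\circ\cap G$ is a deformation retract of $J^\circ\cap G$. In all cases, $(J^\circ,J_-^\circ)$ is therefore $(N-1-q)$-connected.
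\end{proof}

\section{Proof of the main results}\label{s:proof}

Throughout, $\rhd(X\m A)\ge n$. Fix an open set $U\subset P$ and put $s=s(U)$ and $\kappa=n-1-s$. We may assume that $\kappa\ge0$.

Choose a Whitney stratification $\cT$ of $P$ and a Whitney refinement of $\cS$ whose strata are mapped by $p$ submersively onto strata of $\cT$. We require every component $C$ of $\Sigma$, and every $C\cap\bA\cap\bV$, to be a union of refined strata. Let $b\in U$ lie on a stratum of codimension $j\ge1$, and put $q=s+j-1$. This stratum has dimension $r-j$, so for every $C$:
\begin{equation}\label{eq:dim}
\dim C_b\le q,\quad\text{or $L$ is ample and }\dim(C\cap\bA\cap\bV)_b\le q-1.
\end{equation}

Take a small affine normal slice $\Lambda$ at $b$, with coordinates $(t',t)$ centred at $b$. Give $Z=\bY_\Lambda$ the stratification induced by the unrefined $\cS$. With our $q$, the connectivity in Proposition \ref{p:morse} is $\kappa$.

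Let $\cT'$ be a Whitney stratification of $\Lambda$ refining the one induced by $\cT$. Add to $t$ a general linear form in $t'$; this does not change $g$. Choose small closed balls $B_1\subset B_2\subset B$ of distinct radii about $0\in\bC^{j-1}$, and then a much smaller disc $D=\{|t|\le\rho\}$. By Whitney's conditions:
\begin{equation}\label{eq:sub}
\begin{array}{l}
\text{$t$ is a submersion on the strata of $\cT'$ in $(B\times D)\m\{b\}$;}\\
\text{$(t,|t'|)$ is a submersion on them in $(B\m\inte B_1)\times D$.}
\end{array}
\end{equation}
For $j=1$ the balls are a point, and everything involving $t'$ is to be omitted.

Put $\Omega=\bY_{B\times D}$ and $\Omega_c=\bY_{B\times\{c\}}$ for $c\in D\m\{0\}$. The statements \eqref{eq:sub} lift to the strata of $Z$. Hence $t:\Omega\to D$ is locally trivial over $D\m\{0\}$. Moreover, we do not change homotopy types by replacing $B$ with a concentric ball containing $B_1$, or $D$ with a smaller convex neighbourhood of $0$. The pair $(\Omega^\circ,\Omega_c^\circ)$ has the homotopy type of the relative normal Morse data of $\bX\to P$ at $b$, which is independent of the choices \cite[Part II, \S2.6]{GM}.

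Let $\Sigma'$ be the stratified critical set of the function $t$ on $Z$ over $B\times D$. By \eqref{eq:sub}, $\Sigma'\subset\Sigma_b$. Through a point of $G\m\bA$ the $t$-line lies in a stratum, so
\begin{equation}\label{eq:axis}
\Sigma'\cap G\subset\bA .
\end{equation}

\begin{lemma}\label{l:dim}
If $\dim\Sigma_b\le q$, then $(\Omega^\circ,\Omega^\circ_c)$ is $\kappa$-connected.
\end{lemma}

\begin{proof}
By \cite[Theorems 1 and 2]{De}, an analytic subset of dimension $\le q$ of a complex space has a strongly $(q+1)$-complete neighbourhood. In particular some neighbourhood carries a smooth function which is $q$-concave everywhere. Cutting it off, we get $u$ supported close to $\Sigma'$ and $q$-concave near $\Sigma'$.

As $\e\to0$, the critical points of $\re t+\e u$ tend to $\Sigma'$, by Whitney's condition (a). So for small $\e>0$, Proposition \ref{p:morse} applies between the levels $\pm\rho/2$. The two sublevel sets are $\{\re t\le\pm\rho/2\}$, and in $\Omega^\circ$ they form a pair equivalent to $(\Omega^\circ,\Omega^\circ_c)$.
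\end{proof}

\begin{lemma}\label{l:ample}
If $L$ is ample, then $(\Omega^\circ,\Omega^\circ_c)$ is $\kappa$-connected.
\end{lemma}

\begin{proof}
Embed $Y$ in a projective space by the complete linear system of a power $L^\mu$, and use the Fubini--Study metric on $L^\mu$. For general sections $g_1,\dots,g_q$ of $L^\mu$ put
\[ w=|g^\mu|^2+|g_1|^2+\dots+|g_q|^2,\qquad E=Z\cap\{w=0\}. \]
The set $E$ is a union of $t$-lines. By \eqref{eq:dim}, the set $\Sigma_b\cap\bA\cap\bV\cap E$ is finite, and $\Sigma_b$ has dimension $\le q$ at its points. By \eqref{eq:axis}, it contains $F:=\Sigma'\cap\bV\cap E$.

We specify $\cT'$ before choosing the general coordinate $t$. For each stratum $S\not\subset E$ of $Z$, take a resolution of $\bar S$ which is an isomorphism over $S\m E$ and on which $(g^\mu,g_1,\dots,g_q)$ generates the ideal of a normal crossing divisor. Stratify the resolution by this divisor. Take $\cT'$ so fine that a refinement of each of these stratifications maps submersively to strata of $\cT'$.

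We shall push any relative homotopy class close to $\Omega_c\cup E$, and then slide it to the left everywhere except near $F$. We begin with what remains near $F$.

\smallskip
\emph{Step 1: the points of $F$.}
At $z\in F$ choose ambient coordinates $(x',x'')$, with $x'\in\bC^q$, such that $z$ is isolated in $\Sigma'\cap\{x'=0\}$. Fix a small spherical shell around $z$. For large $M$, the $q$-concave function $M|x'|^2-|x''|^2-1$ is positive on the part of $\Sigma'$ in the shell. Glue it to the constant $1$ across the shell and smoothly truncate its large values. Doing this at each $z$, we get a smooth function $u\le1$ which equals $-1$ on $F$, equals $1$ outside a small neighbourhood of $F$, and is $q$-concave at every point of $\Sigma'\cap\{u\le0\}$.

Let $\psi=\re t+\e u$. At a critical point of $\psi$ on a stratum $S$ we have $\|d(t|_S)\|=O(\e)$. Moreover $|t|/\|d(t|_S)\|\to0$ as $t\to0$, $t\neq0$. Otherwise curve selection would give an analytic arc along which $t$ is nonzero, tends to $0$ and satisfies $|\dot t|\le\mathrm{const}\cdot|t|$, which is impossible. Therefore $t=o(\e)$ at the critical points of $\psi$. Those with $\psi\le\e^2$ thus tend to $\Sigma'\cap\{u\le0\}$ as $\e\to0$.

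For small $\e$ we can now apply Proposition \ref{p:morse} between $-\rho/2$ and a regular value $a'\in(0,\e^2)$. The lower sublevel set is $\{\re t\le-\rho/2-\e\}$, a stratified deformation retract of $\{\re t\le-\e\}$. Take $c=-2\e$. We conclude that
\begin{equation}\label{eq:step1}
(\Omega^\circ\cap\{\psi\le a'\},\ \Omega^\circ_c)\quad\text{is $\kappa$-connected.}
\end{equation}

\smallskip
\emph{Step 2: pushing towards $E$.}
Let $D_1\subset D_2$ be the closed discs with centre $c$ and radii $9\e/4$ and $7\e/3$. Both contain $0$ in their interior. Put $Q_i=B_i\times D_i$. Let $\beta$ be the sum of a smooth function of $|t'|$ and a smooth function of $|t-c|$. Each of the two vanishes up to the inner radius, has positive derivative afterwards, and tends to $+\infty$ at the outer radius. On $\Omega'=\bY_{\inte Q_2}$ consider the exhaustion
\[ \Phi=\Phi_0+\beta,\qquad \Phi_0=w\,|t-c|^{2m}e^{-|t'|^2-|t-c|^2}. \]
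Its zero set is $\Gamma_0=\bY_{B_1\times\{c\}}\cup E_{Q_1}$.

We claim that, for large $m$, the function $\Phi$ has no critical point with $\Phi>0$ over the complement of $\inte Q_1$. Where $\Phi_0=0$ we have $d\Phi=d\beta$, and \eqref{eq:sub} applies. Where $\Phi_0>0$, a critical point on a stratum $S$ satisfies $d\log w+p^*\omega=0$ on $S$, with
\[ \omega=a_1\,d|t-c|+a_2\,d|t'|+O(1). \]
Here $a_1\ge m$, $a_2\ge0$, and $a_2=0$ over $B_1$.

Suppose such points exist for arbitrarily large $m$. Passing to a subsequence, they lie on one stratum $S$ and converge in the resolution of $\bar S$, and $\omega/|\omega|$ converges to a unit covector $\omega_\infty$. The derivative of $\log w$ along a smooth vector field tangent to the normal crossing divisor is locally bounded. Since $|\omega|\to\infty$, the pull-back of $\omega_\infty$ vanishes on the normal crossing stratum of the limit point. So $\omega_\infty$ is conormal to a stratum of $\cT'$ at a point of $Q_2\m\inte Q_1$. But it is a combination of $\re dt$, $\mathop{\rm Im}dt$ and $d|t'|$, the last being absent over $\inte B_1$. This contradicts \eqref{eq:sub} and proves the claim.

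Over $\inte Q_1$ we have $\Phi=\Phi_0$. Where $\Phi_0>0$, the ambient Levi form of $\log\Phi_0$ is negative definite on the kernel of the differential of the map $[g^\mu:g_1:\dots:g_q]$ to $\bP^q$. Thus $\log\Phi_0$ is $q$-concave. Its differential along the $t$-lines is nonzero, because $w$ is constant on them and $|t-c|<1$. Proposition \ref{p:morse}, applied to $\log\Phi$ with the upper level tending to $+\infty$, gives
\begin{equation}\label{eq:step2}
(\Omega'^\circ,\ \Omega'^\circ\cap\{\Phi\le\eta\})\quad\text{is $\kappa$-connected}
\end{equation}
for arbitrarily small $\eta>0$.

\smallskip
\emph{Step 3: sliding to the left.}
For small $\e$ we construct a homotopy $h_\sigma$, $0\le\sigma\le1$, of a neighbourhood of $\Gamma_0$ inside $\Omega$, with these properties: $h_0$ is the inclusion; $h_\sigma$ fixes $\bY_{B_1\times\{c\}}$ and sends points of $\bX$ into $\bX$; and $\psi\circ h_1<0$.

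The compact set $(E\cap\bV)_{B_1\times\{0\}}$ meets $\Sigma'$ only in $F$. Choose compact neighbourhoods $O\subset\inte O'$ of it such that $O'\cap\{u\ge-3/4\}$ misses $\Sigma'$. Near this last set, a controlled lift of $-\partial/\partial\re t$ has a continuous stratum preserving flow $\theta_\tau$ for small $\tau$, with $t\circ\theta_\tau=t-\tau$. We let $\theta_0$ be the identity everywhere. Choose continuous functions $\lambda,\chi:\Omega\to[0,1]$ such that $\lambda=1$ on $O$, $\lambda=0$ outside $O'$, $\chi=0$ on $\{u\le-3/4\}$ and $\chi=1$ on $\{u\ge-2/3\}$. None of these choices depends on $\e$.

Let $\Gamma$ be the part of $E\cup O\cup\{\re t\le-3\e/2\}$ lying over $Q_2$. For $x=(y,t',t)\in\Gamma$ put $\tau=\chi(x)\max\{0,\re t+3\e/2\}$ and
\[ h_\sigma(x)=\theta_{\lambda(x)\sigma\tau}\bigl(y,\ t',\ t-(1-\lambda(x))\sigma\tau\bigr). \]
The translation in $t$ is nonzero only on $E$, so it stays in $Z$. Since $\tau=O(\e)$, the homotopy is defined and continuous for small $\e$, takes values in $\inte\Omega$, and moves points uniformly little. It preserves $\bX$ and fixes the points with $t=c$.

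If $\chi(x)=1$, then $\re t\le-3\e/2$ and $u\le1$ at $h_1(x)$. If $\chi(x)<1$, then $\re t\le\e/3$ and $u<-1/2$ at $h_1(x)$. In both cases $\psi(h_1(x))<0$.

The polyhedron $\inte\Omega$ is an absolute neighbourhood retract. So $h$ extends to a homotopy of a neighbourhood of $\Gamma$, starting at the inclusion. For small $\e$, every point of $\Gamma_0\cap\bV$ is interior to $\Gamma$. Every other point of $\Gamma_0$ has its track in the open set $\bX$, and so do its neighbours. On a small enough neighbourhood of $\Gamma_0$, the extension therefore has all the required properties.

\smallskip
To finish, take a map $(D^i,\partial D^i)\to(\Omega^\circ,\Omega^\circ_c)$ with $i\le\kappa$. By \eqref{eq:sub} we may assume that it lands in $(\Omega'^\circ,\bX_{B_1\times\{c\}})$. Keeping the boundary fixed, we deform it into the domain of $h$ by \eqref{eq:step2}, then into $\Omega^\circ\cap\{\psi<0\}$ by $h$, and finally into $\Omega^\circ_c$ by \eqref{eq:step1}.
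\end{proof}

\begin{proposition}\label{p:fibre}
For every general $\alpha\in U$, the natural map from $X_\alpha$ to the homotopy fibre of $\bX_U\to U$ over $\alpha$ is $\kappa$-connected.
\end{proposition}

\begin{proof}
Call an open set $W\subset U$ \emph{good} if the statement holds for $W$, with the same $\kappa$. It suffices to check this at one general point in each component of $W$.

Let $W$ be convex in an affine chart. Choose a strictly convex exhaustion of $W$ which is Morse for $\cT$ and has its minimum $\alpha$ in the open stratum. A small sublevel set has inverse image in $\bX$ homotopy equivalent to $X_\alpha$. All other critical points $b$ lie on strata of positive codimension. By relative Morse theory \cite[Part I, Chapter 11]{GM}, crossing $b$ attaches to the inverse image the product of some $(D^\lambda,\partial D^\lambda)$ with the relative normal data at $b$. This product is $\kappa$-connected by \eqref{eq:dim} and Lemmas \ref{l:dim} and \ref{l:ample}. So $(\bX_W,X_\alpha)$ is $\kappa$-connected, and $W$ is good.

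To glue, we use \cite[Theorem 1.2]{Ma}; see also \cite[Proposition 4K.1]{Hat}. Write $\cF_W$ for the homotopy fibres of $\bX_W\to W$. In these terms the theorem says: if $\cF_{W_1\cap W_2}\to\cF_{W_i}$ is $\kappa$-connected for $i=1,2$ and all base points, then so is $\cF_{W_i}\to\cF_{W_1\cup W_2}$. Its hypothesis holds when $W_1$, $W_2$ and $W_1\cap W_2$ are good, since a map $v$ is $\kappa$-connected whenever $v'$ and $v\circ v'$ are. In that case $W_1\cup W_2$ is good.

By induction, finite unions of convex open sets in one chart are good. Passing to increasing unions, every open subset of $U$ contained in a chart is good. Adding the $r+1$ standard charts one at a time shows that $U$ is good.
\end{proof}

The base locus enters only through the next lemma, which uses no assumption on depth or singularities.

\begin{lemma}\label{l:thom}
The pair $(X\times P,\bX)$ is $k$-connected if and only if $H_i(\tilde X,\tilde A)=0$ for $i\le k-2r$. In that case, if $X$ is connected and $k\ge1$, then $\pi_{k+1}(X\times P,\bX)\simeq H_{k+1-2r}(\tilde X,\tilde A)$.
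\end{lemma}

\begin{proof}
The projection $\bX\to X$ is a proper surjection of locally finite polyhedra, with fibres $\bP^{r-1}$ or $\bP^r$. These fibres are connected and simply connected polyhedra, so the projection is bijective on $\pi_0$ and $\pi_1$ by Smale's theorem \cite{Sm}. We may therefore assume $X$ connected, and then the inverse image $\tilde\bX\subset\tilde X\times P$ of $\bX$ is simply connected. By the relative Hurewicz theorem it remains to find the first nonzero homology group of $(\tilde X\times P,\tilde\bX)$.

The complement of $\tilde\bX$ is a bundle with fibre $\bC^r$ over $\tilde X\m\tilde A$. Let $M$ be an abelian group, and extend the constant sheaf $M$ by zero from this complement. By proper base change and integration along the fibres, its derived direct image on $\tilde X$ is the extension by zero of $M$ from $\tilde X\m\tilde A$, placed in degree $2r$. Hence
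\[ H^i(\tilde X\times P,\tilde\bX;M)\simeq H^{i-2r}(\tilde X,\tilde A;M), \]
naturally in $M$. By universal coefficients, the first nonzero homology groups of the two pairs occur in degrees differing by $2r$. They have the same functor $\mathrm{Hom}(\,\cdot\,,M)$ of $M$, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:lin} and of Corollary \ref{c:main}]
Take $U=P$, and let $\cF$ be the homotopy fibre of $\bX\to P$ over $\alpha$. The inclusion $\bX\subset X\times P$ is a map over $P$. It induces a map $\cF\to X$ which has the same homotopy fibres as the inclusion itself. The composite $X_\alpha\to\cF\to X$ is the inclusion of $X_\alpha$, and its first factor is $\kappa$-connected by Proposition \ref{p:fibre}. Therefore, for $k\le\kappa$, the pair $(X,X_\alpha)$ is $k$-connected if and only if $(X\times P,\bX)$ is. Moreover,
\begin{equation}\label{eq:iso}
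\pi_i(X,X_\alpha)\simeq\pi_i(X\times P,\bX)\qquad\text{for }2\le i\le\kappa .
\end{equation}
Lemma \ref{l:thom} now gives (i)$\Leftrightarrow$(ii) and Corollary \ref{c:main}.

If $(X,X_\alpha)$ is $(k-1)$-connected, then $H_i(\tilde X_\alpha,\tilde A)\simeq H_i(\tilde X,\tilde A)$ for $i\le k-2$, so (ii) and (iii) are equivalent. This proves (i)$\Rightarrow$(iii) and, by induction on $k$, also (iii)$\Rightarrow$(i). We have proved Theorem \ref{th:lin}, whose case $r=1$ is Theorem \ref{th:main}(a).

For (b), let $U\simeq\bC$ parametrize the members other than $\{g=0\}$. Then $\bX_U=X$ and $U$ is contractible, so the assertion is Proposition \ref{p:fibre}.
\end{proof}

\section{Applications and examples}\label{s:appl}

Formula \eqref{eq:iso} describes all the relative homotopy groups in our range. It is most explicit when there are no base points on $X$, since $(X\times P,\bX)$ is then a pair of bundles over $X$ with fibre $(\bP^r,\bP^{r-1})$.

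\begin{corollary}
If $A\subset V$ and $\rhd X\ge n$, then $\pi_i(X,X_\alpha)\simeq\pi_i(\bP^r,\bP^{r-1})$ for $2\le i\le n-1-s$. \qed
\end{corollary}

Next let $f_0,\dots,f_r$ be linearly independent polynomials on $X=\bC^n$, $n\ge2$, extended to sections of a line bundle on any compactification $Y$.

\begin{corollary}
For $k\le n-1-s$, a general hypersurface $\{\sum a_if_i=0\}\subset\bC^n$ is $(k-1)$-connected if and only if $H_i(\bC^n,A\cap\bC^n)=0$ for $i\le k-2r$. If $s=0$ and $2r\ge n$, it is homotopy equivalent to a bouquet of $(n-1)$-spheres.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{th:lin}. In the second, the hypersurface is $(n-2)$-connected and, being affine, has the homotopy type of a complex of dimension $\le n-1$.
\end{proof}

We end by showing that the bounds cannot be improved. Let $Q\subset\bP^{m+1}$, $m\ge2$, be the quadric $x_0x_1=x_2^2+\dots+x_{m+1}^2$. The complement of a smooth hyperplane section $Q_\alpha$ is homotopy equivalent to $S^m$. By duality $H_m(Q,Q_\alpha)\simeq\bZ$, so $(Q,Q_\alpha)$ is not $m$-connected.

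\begin{example}\label{e:sharp}
\emph{The range $k\le n-1-s$ is optimal for all $r$ and $s$.} Let $m\ge r$, $X=Y=Q\times\bP^e$ and $n=m+e$. Pull back $r+1$ general linear forms from $Q$. Then $\bY$ is smooth and $\Sigma$ is the product of an $(r-1)$-dimensional quadric with $\bP^e$, so $s=e$. By the classical Lefschetz theorem, $(X,A)$ is $(m-r-1)$-connected. Hence (ii) holds for $k=m=n-s$, whereas (i) does not.
\end{example}

\begin{example}
\emph{Without ampleness, singularities inside the axis must be counted, even if $V=\emptyset$.} On the same space, with $1\le e<m$, take the pencil spanned by $x_1$ and $x_2$. On $Q$ its only singular member is $\{x_1=0\}$, whose vertex lies on the axis. So the pencil on $X$ has no singularity outside the axis.

The axis in $Q$ is a projective cone, hence simply connected, and its complement in $Q_\alpha$ is $\bC^{m-1}$. It follows that $(X_\alpha,A)$ is $(2m-3)$-connected, and in particular $(n-2)$-connected. All hypotheses of \cite[Theorem 1.1]{Ti1} hold except the isolatedness of the singularities in the axis. Yet $(X,X_\alpha)$ is not even $(n-e)$-connected.
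\end{example}

\begin{example}
\emph{For ample $L$, the summand $1$ in $\delta(C)$ is needed.} Let $Y\subset\bP^{m+e+1}$ be the cone over $Q$ with vertex $V=\bP^{e-1}$, $e\ge1$. Take $L=\mathcal O(1)$ and the cone over a Lefschetz pencil of $Q$. Then $X$ is a vector bundle of rank $e$ over $Q$, and $n=m+e$. The triple $(X,X_\alpha,A\cap X)$ retracts to the corresponding triple in $Q$. As in Example \ref{e:sharp}, (ii) holds and (i) fails for $k=m=n-1-(e-1)$, although $\dim(C\cap A\cap V)\le e-1$ for every component $C$ of $\Sigma$.
\end{example}

\begin{thebibliography}{MMM}
\footnotesize

\bibitem[ABT]{ABT}
F. Acquistapace, F. Broglia, A. Tognoli, {\em An embedding theorem for real analytic spaces}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 6} (1979), 415--426.

\bibitem[De]{De}
J.-P. Demailly, {\em Cohomology of $q$-convex spaces in top degrees}, Math. Z. {\bf 204} (1990), 283--295.

\bibitem[Di]{Di}
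A. Dimca, {\em Sheaves in Topology}, Springer 2004.

\bibitem[DP]{DP}
A. Dimca, L. P\u aunescu, {\em On the connectivity of complex affine hypersurfaces II}, Topology {\bf 39} (2000), 1035--1043.

\bibitem[GM]{GM}
M. Goresky, R. MacPherson, {\em Stratified Morse Theory}, Springer 1988.

\bibitem[Ham]{Ham}
H.A. Hamm, {\em Semi-local Zariski--van Kampen theorems}, arXiv:2611.32880.

\bibitem[HL]{HL}
H.A. Hamm, L\^e D.T., {\em Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Progr. Math. {\bf 87} (1990), 311--351.

\bibitem[Hat]{Hat}
A. Hatcher, {\em Algebraic Topology}, Cambridge Univ. Press 2002.

\bibitem[KM]{KM}
M. Kato, Y. Matsumoto, {\em On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, Manifolds--Tokyo 1973, Univ. Tokyo Press 1975, 131--136.

\bibitem[La]{La}
K. Lamotke, {\em The topology of complex projective varieties after S. Lefschetz}, Topology {\bf 20} (1981), 15--51.

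\bibitem[LT]{LT}
A. Libgober, M. Tib\u ar, {\em Homotopy groups of complements and non-isolated singularities}, Int. Math. Res. Not. (2002), 871--888.

\bibitem[MM]{MM}
L. Maxim, J. Messina, {\em On the topology of fibers of complex polynomial maps}, arXiv:2608.04320.

\bibitem[Ma]{Ma}
J.P. May, {\em Weak equivalences and quasifibrations}, Lecture Notes in Math. {\bf 1425}, Springer 1990, 91--101.

\bibitem[Mo]{Mo}
B.G. Moishezon, {\em Analogs of Lefschetz theorems for linear systems with isolated singularities}, J. Differential Geom. {\bf 31} (1990), 47--72.

\bibitem[No]{No}
M.V. Nori, {\em Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 305--344.

\bibitem[Sm]{Sm}
S. Smale, {\em A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. {\bf 8} (1957), 604--610.

\bibitem[Ti1]{Ti1}
M. Tib\u ar, {\em Connectivity via nongeneric pencils}, Internat. J. Math. {\bf 13} (2002), 111--123; arXiv:math/0202123.

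\bibitem[Ti2]{Ti2}
M. Tib\u ar, {\em Vanishing cycles of pencils of hypersurfaces}, Topology {\bf 43} (2004), 619--633.

\bibitem[Ti3]{Ti3}
M. Tib\u ar, {\em The Zariski--Lefschetz principle for higher homotopy groups of nongeneric pencils}, arXiv:math/0207108.

\end{thebibliography}
\end{document}
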